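\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}[1]{\medskip\noindent\textit{Proof of #1.}}
\newcommand{\epf}[1]{\hspace*{\fill}$\square$(#1)\medskip}

\begin{document}

\title{Unknots with fibered lifts which are not braid axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot in $S^3$ and $A$ an unknot disjoint from $K$.
If $K$ is a closed braid about $A$, then $A$ lifts to a fibered link in every cyclic branched cover of $K$.
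Goldsmith asked whether the converse holds.
By work of Edmonds and Livingston it does when the cover is a rational homology sphere.
We show that it fails in every other case, even if the lift is required to be connected.
More generally, if any branched cover of $S^3$ has positive first Betti number,
then every oriented link in $S^3$ can be isotoped so that its lift is fibered.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

An oriented link in a closed oriented $3$--manifold is \textit{fibered} if it is the oriented boundary of the pages of an open book.
A link $K$ in $S^3$ is a \textit{closed braid} about an unknot $A$, and $A$ is a \textit{braid axis} of $K$,
if $K$ is transverse to the disk pages of an open book with binding $A$.
Suppose that $p : M \to S^3$ is a covering branched along such a link $K$.
Then the preimages of the disks form an open book of $M$, so $p^{-1}(A)$ is fibered.
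Goldsmith \cite{Go} used this fact to construct symmetric fibered links and to recognize their fiberings.

Write $\Sigma_n(K)$ for the $n$--fold cyclic branched cover of a knot $K$.
This paper concerns the following question of Goldsmith, recorded in Kirby's list \cite[Problem 1.28]{Ki}.

\begin{question}[Goldsmith]
\label{goldsmith}
Let $p : \Sigma_n(K) \to S^3$ be the branched covering and $A$ an unknot in $S^3 - K$.
If $p^{-1}(A)$ is a fibered knot or link, must $K$ be a closed braid about $A$?
\end{question}

\begin{remark}
\label{conventions}
\begin{enumerate}
\item
We always give $p^{-1}(A)$ the orientation lifted from $A$.
The fibering is not assumed to be invariant under the covering transformations.
\item
By Fox's formula, $\Sigma_n(K)$ is a rational homology sphere if and only if
no $n$--th root of unity is a root of the Alexander polynomial of $K$; see \cite[Chapter 8]{BZ}.
\end{enumerate}
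\end{remark}

Edmonds and Livingston \cite{EL} proved that a fibering whose cohomology class is invariant under a finite group can be made invariant.
In a rational homology sphere the class of an open book is determined by its oriented binding,
so their theorem answers Question~\ref{goldsmith} affirmatively in that case; see Section~\ref{section:QHS}.
We know of no earlier answer when $b_1(\Sigma_n(K)) > 0$.
Our first theorem settles the question for every $K$ and every $n$.

\begin{theorem}
\label{answer}
Let $K$ be a knot in $S^3$, $n \ge 2$, and $p : \Sigma_n(K) \to S^3$ the branched covering.
The following are equivalent.
\begin{enumerate}
\item
$\Sigma_n(K)$ is a rational homology sphere.
\item
Every unknot $A \subset S^3 - K$ with $p^{-1}(A)$ fibered is a braid axis of $K$.
\item
Every knot $A \subset S^3 - K$ with $p^{-1}(A)$ fibered is a fibered knot in $S^3$.
\end{enumerate}
If these conditions fail, then $S^3 - K$ contains infinitely many pairwise non-isotopic unknots $A$
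such that $A$ is not a braid axis of $K$ and $p^{-1}(A)$ is a fibered knot.
\end{theorem}

\begin{corollary}
\label{degrees}
For a given $n \ge 2$, Question~\ref{goldsmith} has an affirmative answer for all $K$ if and only if $n$ is a prime power.
\end{corollary}

Example~\ref{trefoil0} gives a particularly simple counterexample, in which $K$ is the trefoil, $n = 6$, and $K \cup A$ is hyperbolic.

The new part of Theorem~\ref{answer} follows from a result about arbitrary branched coverings, regular or not.

\begin{theorem}
\label{all links}
Let $p : M \to S^3$ be a finite covering branched along a link $K$, where $M$ is closed and connected and $b_1(M) > 0$.
\begin{enumerate}
\item
Every oriented link $J$ in $S^3$ is isotopic to a link $A \subset S^3 - K$ such that $p^{-1}(A)$ is fibered.
\item
If $J$ is the unknot, then $A$ can be chosen not to be a braid axis of $K$.
\item
If $J$ and $K$ are knots and $p$ is cyclic, then in $(1)$ and $(2)$ we may also require that
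$p^{-1}(A)$ be connected and that $lk(A, K)$ be arbitrarily large.
\end{enumerate}
\end{theorem}

Thus the factor knot of a periodic fibered knot, which is always fibered for periodic knots in $S^3$ \cite{EL},
can be any knot at all once the ambient manifold has positive first Betti number.

To prove Theorem~\ref{all links} we place $J$ near a curve whose lifts are all essential in $H_1(M; \mathbb{Q})$,
and use a class in $H^1(M)$ to remove the critical points of a circle-valued function.
The idea of perturbing a non-fibered class to a fibered one in a cover comes from the theory of virtual fibering;
see Gabai \cite{Ga2}, Wang and Yu \cite{WY}, and Agol \cite{Ag}.
Here the cover is prescribed, and the perturbed class must take the value one on every meridian of the lifted link.
We achieve this by cabling a braid axis (compare \cite{BEV}) and plumbing Hopf bands \cite{St}.
We describe closed braids by loops of polynomials, as in Bode's study of satellite operations on fibered braids \cite{Bo}.

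Throughout, $p$ preserves orientation and has the form $(v, e^{it}) \mapsto (v^k e^{ijt}, e^{ilt})$ near each component of $p^{-1}(K)$.
In particular $p$ is smooth, and $p^{-1}(K) \to K$ is a covering.

\section{Fibered lifts in rational homology spheres}
\label{section:QHS}

This section contains the known half of Theorem~\ref{answer}.
It is not used in the proof of Theorem~\ref{all links}.

\begin{theorem}[\cite{EL}]
\label{ELthm}
Let a finite cyclic group $\Gamma$ act smoothly, preserving orientation, on a compact oriented $3$--manifold $X$ with non-empty boundary,
and suppose that $X/\Gamma$ is irreducible.
If $X$ has a fibering over the circle whose class in $H^1(X; \Z)$ is fixed by $\Gamma$,
then it has a fibering in the same class whose fibers are permuted by $\Gamma$.
\end{theorem}

\begin{proposition}
\label{descent}
Suppose that $\Sigma_n(K)$ is a rational homology sphere, and let $A \subset S^3 - K$ be a knot with $p^{-1}(A)$ fibered.
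Then the exterior $E(A)$ has a fibering over the circle with fibers transverse to $K$.
\end{proposition}

\pf{Proposition~\ref{descent}}
Put $X = p^{-1}(E(A))$.
The class of the fibering of $X$ takes the value one on each oriented meridian of $p^{-1}(A)$.
These meridians generate $H_1(X; \mathbb{Q})$ and are permuted by the covering group $\Gamma$, so the class is fixed by $\Gamma$.
By Theorem~\ref{ELthm} we may assume that $\Gamma$ permutes the fibers.
The induced action on the circle preserves orientation and has a fixed point, because $\Gamma$ fixes $p^{-1}(K)$.
Hence this action is trivial.
At a point of $p^{-1}(K)$ the differential of the fibering is a non-zero covector invariant under a nontrivial rotation,
so it is non-zero on the axis of rotation.
The fibering therefore descends to one of $E(A)$ with fibers transverse to $K$.
\epf{Proposition~\ref{descent}}

\section{Closed braids and curves with essential lifts}
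\label{section:markings}

Let $p : M \to S^3$ be a covering of degree $d$ branched along an oriented link $K$.
We use the coordinates
$$S^3 = \{ (z, w) \in \C^2 \mid |z|^2 + |w|^2 = 9 \}, \qquad \theta = \arg z, \qquad s = \arg w.$$
The unknot $A_0 = \{ z = 0 \}$ is the binding of the open book $\theta$, and $D = \{ z \ge 0 \}$ is a page.
The solid torus $N_0 = \{ |z| \le 2 \}$ has coordinates $(z, s)$.

\begin{definition}[\textbf{marking}]
\label{marking}
Suppose that $K \cap N_0 = \emptyset$ and that $\theta$ has positive derivative along $K$,
so that $K$ is a closed braid about $A_0$, with $b$ strands say.
A \textit{marking} consists of a disk $\Delta \subset D - N_0$ and a class $\eta \in H^1(M; \Z)$ such that
\begin{enumerate}
\item
$c = \partial \Delta$ is disjoint from $K$, and $p^{-1}(c)$ has $d$ components;
\item
$\eta$ is non-zero on every component of $p^{-1}(c)$.
\end{enumerate}
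We write $r = |\Delta \cap K|$. Condition $(2)$ implies $r \ge 1$.
\end{definition}

\begin{proposition}
\label{existence}
If $b_1(M) > 0$, then a marking exists after $p$ is composed with an orientation preserving diffeomorphism of $S^3$.
The number $b$ can be any sufficiently large integer.
\end{proposition}

\pf{Proposition~\ref{existence}}
Fix a non-zero class $\eta \in H^1(M; \Z)$.

\begin{lemma}
\label{disk}
There is an embedded oriented disk $\Delta \subset S^3$, meeting $K$ transversely and positively,
whose boundary satisfies $(1)$ and $(2)$ of Definition~\ref{marking}.
\end{lemma}

\pf{Lemma~\ref{disk}}
Take a base point $x_0 \in S^3 - K$ with preimages $x_1, \dots, x_d$.
Let $G_0$ be the kernel of the action of $\pi_1(S^3 - K, x_0)$ on these points.
Evaluating $\eta$ on the lift of a loop at $x_i$ defines a homomorphism $\eta_i : G_0 \to \Z$.
These lifts form a subgroup of finite index in $\pi_1(M - p^{-1}(K), x_i)$, and the latter group maps onto $\pi_1(M)$.
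Hence $\eta_i \ne 0$.
A subgroup of $\Z^d$ which lies in no coordinate hyperplane does not lie in their union.
So there is $\alpha \in G_0$ with $\eta_i(\alpha) \ne 0$ for all $i$.

Put $e = d!$.
For any based meridian $\mu$ of $K$, the power $\mu^e$ lies in $G_0$ and its lifts are null-homotopic in $M$.
Write $\alpha$ as a word in positive meridians and their inverses, and replace each $\mu^{-1}$ by $\mu^{e-1}$.
This multiplies $\alpha$ by $e$--th powers of based meridians, so it changes no $\eta_i(\alpha)$.
Thus we may assume that $\alpha = \mu_1 \cdots \mu_r$ is a product of positive meridians.

Represent $\mu_j$ by a small meridian disk together with an arc joining it to $x_0$.
By general position these are embedded and mutually disjoint except at $x_0$.
Arrange the arcs near $x_0$ in one plane in the given order.
Thicken them to ribbons, twisted so that the orientations of the meridian disks agree.
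The union is the required disk, since its boundary represents $\alpha$.
\epf{Lemma~\ref{disk}}

By an ambient isotopy, move $\Delta$ into $\mathrm{int}\, D$ so that $\theta$ increases along $K$ at the points of $\Delta \cap K$.
We may assume that $K$ misses $A_0$ and is transverse to $D$.
If $\theta$ decreases along $K$ at a point of $K \cap D$, push $K$ from that point along an arc in $D - \Delta$ and across $A_0$.
This removes the point and creates no others.
After finitely many such moves, $\theta$ increases along $K$ throughout a wedge $|\theta| \le \varepsilon$.

Now follow the proof of Alexander's theorem \cite{Al}, \cite[Section 2.1]{Bi}.
It throws each segment of $K$ on which $\theta$ does not increase over the axis.
Each move is supported near the union of $A_0$ and the pages which meet that segment, so it misses $\Delta$.
This makes $K$ a closed braid.
A Markov stabilization supported near $A_0$ and the page $\theta = \pi$ increases $b$ by one, and also misses $\Delta$.
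Finally, an isotopy preserving each page moves $K \cup \Delta$ out of $N_0$.
\epf{Proposition~\ref{existence}}

\section{Construction of fibered lifts}
\label{section:construction}

We use two standard facts.

First, let $F : M \to \C$ be a smooth map with $0$ as a regular value.
If $F^{-1}(0) \ne \emptyset$ and $\arg F$ has no critical points on $M - F^{-1}(0)$,
then the oriented link $F^{-1}(0)$ is fibered, and $\{ F \ge 0 \} = F^{-1}([0, \infty))$ is a page.

Second, let $S$ be an oriented surface in a $3$--manifold, and let $R \subset S$ be a band around a properly embedded arc $\gamma$.
Give $R$ one positive full twist about $\gamma$, and replace the two arcs $R \cap \partial S$ by the other two sides of the twisted band.
We call this \textit{twisted surgery} on $\partial S$ along $R$.
The result is the boundary of the surface obtained by plumbing a Hopf band onto $S$ along $\gamma$.
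If $S$ is a page of an open book, then so is the plumbed surface \cite{St}, \cite[Section 2]{Et}.
Hence twisted surgery along disjoint bands in one page preserves fiberedness.

\begin{theorem}
\label{construction}
Suppose that $p$ has a marking, and let $J$ be the closure of a braid with $m$ strands.
For every sufficiently large integer $L$ there is an oriented link $A \subset S^3 - K$ with the following properties.
\begin{enumerate}
\item
$A$ is isotopic to $J$ in $S^3$.
\item
$lk(A, K) = Lb - mr$.
\item
$p^{-1}(A)$ is fibered.
\end{enumerate}
\end{theorem}

\pf{Theorem~\ref{construction}}
We first make several choices which do not depend on $L$.

Take balls $\Omega \subset \mathrm{int}\, \Omega' \subset S^3 - N_0$ with $\Delta \subset \mathrm{int}\, \Omega$,
each the product of a disk in $D$ with an interval on which the coordinate is $y = \theta$.
Choose a smooth function $x$ on the disk factor of $\Omega'$ which is negative in $\mathrm{int}\, \Delta$,
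positive outside $\Delta$, and has $0$ as a regular value.
For small $\delta > 0$ the set $T = \{ x^2 + y^2 \le \delta^2 \}$ is a tubular neighborhood of $c$ in $\mathrm{int}\, \Omega - K$.
Complete $x, y$ to positively oriented coordinates $(x, y, t)$ on $T$, with $t \in \R/2\pi\Z$.

Let $\rho$ be a smooth function supported in $\mathrm{int}\, \Omega'$ and equal to $1$ near $\Omega$.
Define $f_c : S^3 \to \C$ by
$$f_c = x + iy \ \text{ on } \Omega, \qquad
f_c = \exp\bigl(\rho\, \mathrm{Log}(x + iy)\bigr) \ \text{ on } \Omega' - \Omega, \qquad
f_c = 1 \ \text{ elsewhere},$$
where $\mathrm{Log}$ is the principal logarithm.
Then $f_c$ vanishes exactly on $c$, is real and negative exactly on $\mathrm{int}\, \Delta$, and is real and positive on $D - \Delta$.

Choose a smooth arc $\gamma \subset D - K - \mathrm{int}\, \Delta$ which crosses $\partial \Omega$ once and satisfies
$$\gamma \cap N_0 = \{ 1 \le z \le 2,\ s = 0 \}, \qquad \gamma \cap T = \{ 0 \le x \le \delta,\ y = t = 0 \}.$$
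Its endpoints are $(z, s) = (1, 0)$ and $(x, y, t) = (0, 0, 0)$.

\begin{lemma}
\label{g}
There is a smooth map $g : M \to \R/2\pi\Z$ with the following properties.
\begin{enumerate}
\item
On each component of $p^{-1}(N_0)$ we have $g = \kappa \cdot (s \circ p)$ for some integer $\kappa$.
\item
On each component of $p^{-1}(T)$ we have $g = \kappa \cdot (t \circ p)$ for some integer $\kappa \ne 0$.
\item
$g = 0$ on $p^{-1}(\gamma)$.
\end{enumerate}
\end{lemma}

\pf{Lemma~\ref{g}}
Let $U$ be a regular neighborhood of $N_0 \cup \gamma \cup T$ in $S^3 - K$.
Each component of $p^{-1}(T)$ maps homeomorphically to $T$, so it meets exactly one lift of $\gamma$.
Hence $H_1(p^{-1}(U))$ is freely generated by the cores of the solid tori over $N_0$ and $T$.
Replace $\eta$ by $d!\, \eta$.
For each of these solid tori, let $\kappa$ be the value of $\eta$ on its core divided by its covering degree.
This is an integer, and it is non-zero over $T$.

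The formulas in $(1)$ and $(2)$ give $0$ on the lifts of $\gamma \cap (N_0 \cup T)$.
So they extend to a smooth map on $p^{-1}(U)$ satisfying $(3)$.
This map represents the restriction of $\eta$, and therefore extends over $M$.
\epf{Lemma~\ref{g}}

Describe the braid by a smooth loop of monic polynomials $q_t(u)$ of degree $m$ with simple roots.
We may assume that all roots are very close to $0$, that the roots of $q_0$ are real, and that the largest root of $q_0$ is $0$.
Take a smooth function $\psi : [0, \infty) \to [0,1]$ equal to $1$ on $[0, \frac12]$ and to $0$ on $[1, \infty)$, and put
$$P_t(u) = \psi(|u|)\, q_t(u) + (1 - \psi(|u|))\, u^m.$$
Since the roots are small, $|q_t(u) - u^m| < |u|^m$ for $|u| \ge \frac12$.
Thus $P_t$ and $q_t$ have the same zeros.
Away from these zeros consider
$$\Phi(u, t) = \mathrm{Im}\, u + \arg P_t(u),$$
and let $Z$ be the set on which the differential $d_u \Phi$ in the $u$--directions vanishes.
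For $|u| > m$ the derivative of $\Phi$ with respect to $\mathrm{Im}\, u$ is $1 + m\, \mathrm{Re}(1/u) > 0$.
Near the zeros of $P_t$ the norm of $d_u \Phi$ tends uniformly to infinity.
Hence $Z$ is compact, and we fix an integer $N$ with
\begin{equation}
\label{N}
N \ge 2 \qquad \text{and} \qquad N > |\partial_t \Phi| \ \text{ on } Z.
\end{equation}

Let $W$ be the closure of $S^3 - (N_0 \cup T)$.
Since $K$ is a closed braid, $\theta \circ p$ has no critical points on the compact manifold $p^{-1}(W)$.
Choose a vector field $V$ there with $V(\theta \circ p) = 1$.
From now on $L$ is any integer such that $L \ge 2$, $L\delta > 1$, and
\begin{equation}
\label{L}
L > m\, |V(\arg f_c \circ p)| + N\, |V g| \quad \text{on } p^{-1}(W).
\end{equation}

Take a smooth function $\chi : [0, \infty) \to [0, 1]$ equal to $1$ on $[0, \frac43]$ and to $0$ on $[\frac53, \infty)$.
Define smooth maps $f_1, f_2 : S^3 \to \C$ by
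$$f_1 = z^L - \chi(|z|)\, e^{is}, \qquad
f_2 = \begin{cases} P_t\bigl(L(x + iy)\bigr) & \text{on } T, \\ (L f_c)^m & \text{on } S^3 - T. \end{cases}$$
The zero set of $f_1$ is the $(L, 1)$--torus knot $A_1 = \{ z^L = e^{is} \}$, which is unknotted.
The zero set $J'$ of $f_2$ is the given closed braid placed in $T$.
The solid torus $T$ is unknotted and its framing is the one given by $\Delta$, so $J'$ is isotopic to $J$.
Put
$$f = f_1 f_2, \qquad F = (f \circ p)\, e^{iNg}.$$
Then $0$ is a regular value of $F$, and $F^{-1}(0) = p^{-1}(A_1 \cup J')$ as oriented links.

\begin{lemma}
\label{nocritical}
$\arg F$ has no critical points. Hence $p^{-1}(A_1 \cup J')$ is fibered, with page $\{ F \ge 0 \}$.
\end{lemma}

\pf{Lemma~\ref{nocritical}}
Over $N_0$ and $T$ the covering is unbranched, and we use the lifted coordinates.

\textit{Case $(i)$. Over $W$.}
Here $\arg F = L\, \theta \circ p + m \arg f_c \circ p + Ng$, so $V(\arg F) > 0$ by \eqref{L}.

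\textit{Case $(ii)$. Over $T$.}
Put $u = L(x + iy)$.
Then $\arg f_1 = Ly = \mathrm{Im}\, u$, so $\arg F = \Phi(u, t) + N\kappa t$ with $|\kappa| \ge 1$.
Off $Z$ the differential in the $u$--directions is non-zero.
On $Z$ the $t$--derivative is non-zero by \eqref{N}.

\textit{Case $(iii)$. Over $N_0$.}
Here $f_2 = L^m$, so $\arg F = \arg f_1 + N\kappa s$.
For $|z| > 1$ we have
\begin{equation}
\label{angular}
\partial_\theta \arg f_1 = L\, \mathrm{Re}\, \frac{1}{1 - \chi(|z|)\, e^{is} z^{-L}} > 0.
\end{equation}
For $|z| < \frac43$ the function $f_1$ is holomorphic in $z$, and its $z$--derivative vanishes only at $z = 0$.
There $\partial_s \arg F = 1 + N\kappa$, which is non-zero because $N \ge 2$ and $\kappa$ is an integer.
\epf{Lemma~\ref{nocritical}}

The arc $\gamma$ joins $A_1$ to $J'$, and $f$ is real and positive on its interior.
Since $g$ vanishes on $p^{-1}(\gamma)$, all $d$ lifts of $\gamma$ lie in the page $\{ F \ge 0 \}$.
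The next lemma compares the framings along these arcs.

\begin{lemma}
\label{bands}
Near $\gamma$ the set $\{ f \ge 0 \}$ is a smooth surface with boundary on $A_1 \cup J'$.
Let $R$ be a thin band around $\gamma$ in this surface.
Then each lift of $R$ is isotopic to a band in $\{ F \ge 0 \}$, through bands with the same core and with ends on $p^{-1}(A_1 \cup J')$.
\end{lemma}

\pf{Lemma~\ref{bands}}
Near a lift $\widetilde{\gamma}$ of $\gamma$, regard $g$ as a real-valued function vanishing on $\widetilde{\gamma}$.
Put $F_\tau = (f \circ p)\, e^{i\tau N g}$ for $0 \le \tau \le 1$.
Each $F_\tau$ has $0$ as a regular value, has the same zeros as $F$, and is positive on the interior of $\widetilde{\gamma}$.

We check that $d \arg F_\tau \ne 0$ along the interior of $\widetilde{\gamma}$.
Over $W$ this follows from \eqref{L}.
Over $N_0$ it follows from \eqref{angular}, since $g$ does not depend on $\theta$ there.
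Over $T$ the map $g$ does not depend on $y$, and for real $u > 0$ and $t = 0$ we have
$$\partial_y \arg F_\tau
= L \left( 1 + \frac{\psi(u)\, q_0'(u) + (1 - \psi(u))\, m u^{m-1}}{P_0(u)} \right).$$
This is positive, because $q_0$ and $q_0'$ are positive to the right of the largest root.

Thus near $\widetilde{\gamma}$ the sets $\{ F_\tau \ge 0 \}$ form a smooth family of surfaces,
each having boundary on $p^{-1}(A_1 \cup J')$ and containing $\widetilde{\gamma}$ as a properly embedded arc.
For $\tau = 0$ we obtain the lift of $\{ f \ge 0 \}$, and for $\tau = 1$ the page.
Thin neighborhoods of $\widetilde{\gamma}$ in these surfaces give the isotopy.
\epf{Lemma~\ref{bands}}

Let $A$ be the result of twisted surgery on $A_1 \cup J'$ along $R$, performed in a neighborhood of $\gamma$ disjoint from $K$.

The sphere $\partial \Omega$ separates $A_1$ from $J'$ and meets the band in a single arc.
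So $A$ is a connected sum of $J'$ with the unknot $A_1$, which proves $(1)$.

Band surgery does not change the homology class in $S^3 - K$, so $lk(A, K)$ is the degree of $\arg f$ on $K$.
On $K$ we have $\arg f = L\theta + m \arg f_c$.
The function $\arg f_c$ takes the value $\pi$ exactly at the $r$ points of $K \cap \Delta$, and it decreases at each of them.
This proves $(2)$.

Finally, $p^{-1}(A)$ is obtained from $p^{-1}(A_1 \cup J')$ by twisted surgery along the $d$ lifts of $R$.
By Lemmas~\ref{nocritical} and \ref{bands}, it is isotopic to the boundary of the page $\{ F \ge 0 \}$ with $d$ Hopf bands plumbed on.
This proves $(3)$.
\epf{Theorem~\ref{construction}}

\section{Unknots which are not braid axes}
\label{section:nonaxis}

When $J$ is the unknot we take $m = 1$ and $q_t(u) = u$, so that $f_2 = L f_c$ and $J' = c$.

\begin{theorem}
\label{nonaxis}
With this choice, the unknot $A$ of Theorem~\ref{construction} is not a braid axis of $K$.
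\end{theorem}

\pf{Theorem~\ref{nonaxis}}
The computation in Case $(iii)$ of Lemma~\ref{nocritical}, with $\kappa = 0$, shows that $\arg f_1$ is an open book with binding $A_1$.
Its page $D_1 = \{ f_1 \ge 0 \}$ is a disk, and it contains $D - N_0$.
The link $K$ is a closed braid about $A_1$ with $Lb$ strands.

Consider the annulus $S_1 = D_1 - \mathrm{int}\, \Delta$, with boundary $A_1 \cup c$.
Near $\gamma$ both $f_1$ and $f_c$ are non-negative on $S_1$, so the band $R$ lies in $S_1$.
Hence $A$ bounds the surface $S$ obtained by plumbing a Hopf band onto $S_1$ along $\gamma$.
This surface has genus one and meets $K$ in $\ell = Lb - r$ points, all positive.

Let $X$ be the exterior of $K \cup A$, and put $S^\circ = S \cap X$.
Then $\pi_1(S^\circ)$ is free of rank $\ell + 2$.
Let $Y$ be $X$ cut open along $S^\circ$, and let $S^\pm \subset \partial Y$ be the two copies of $S^\circ$.
Define $S_1^\circ$, $Y_1$ and $S_1^\pm$ in the same way from $S_1$.

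\begin{claim}
\label{injective}
The homomorphisms $\pi_1(S^\pm) \to \pi_1(Y)$ are injective.
\end{claim}

\pf{Claim~\ref{injective}}
Since $r \ge 1$, the curve $c$ is essential in $D_1 - K$, so $\pi_1(S_1^\circ)$ injects into $\pi_1(D_1 - K)$.
The latter is the group of a fiber of $S^3 - (K \cup A_1)$, and so injects into $\pi_1(S^3 - (K \cup A_1))$.
As $Y_1 \subset S^3 - (K \cup A_1)$, both maps $\pi_1(S_1^\pm) \to \pi_1(Y_1)$ are injective.

To pass from $S_1$ to $S$ we use the product disk of a Hopf plumbing, as in Gabai \cite{Ga1}.
The surface $S$ is the union of $S_1$ and a band $H$, with one full twist, which runs above $R$ on the positive side of $S_1$.
The core of $H$ and the arc $\gamma$ cobound a small disk disjoint from $K$.
This gives a properly embedded disk $E \subset Y$.
Its boundary runs along $\gamma$ in $S^+$ and returns along the underside of $H$.
Because of the full twist, $\partial E$ meets $S^-$ in a single arc, parallel to a cocore of $H$, and it meets $S^+$ in a single arc.

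Cutting $Y$ along $E$ gives $Y_1$.
Under this cut $S^-$ becomes $S_1^-$, and consequently $S^+$ becomes $S_1^+$, up to isotopy in $\partial Y_1$.
Thus $Y$ is $Y_1$ with a $1$--handle attached, and $S^\pm$ is the connected surface $S_1^\pm$ together with one band running once over that handle.
For each sign, van Kampen's theorem identifies $\pi_1(S^\pm) \to \pi_1(Y)$ with a map
$$\pi_1(S_1^\pm) * \Z \to \pi_1(Y_1) * \Z$$
which is injective on the first factor and is the identity on the second.
Such a map is injective.
\epf{Claim~\ref{injective}}

Let $G$ be the kernel of the homomorphism $\pi_1(X) \to \Z$ given by linking number with $A$.
The corresponding cover of $X$ is a chain of copies $Y_{(j)}$ of $Y$, $j \in \Z$, glued along copies of $S^\circ$.
By Claim~\ref{injective}, $G$ is the amalgamated product of the groups $\pi_1(Y_{(j)})$ along copies of $\pi_1(S^\circ)$.

Suppose that $A$ is a braid axis of $K$.
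All intersections of $K$ with $S$ have the same sign, so the braid has $\ell$ strands, and $G$ is free of rank $\ell$.
In particular $G$ is generated by the $\pi_1(Y_{(j)})$ with $|j| \le k$, for some $k$.
By the normal form theorem for amalgamated products, $\pi_1(Y_{(k+1)})$ then equals the edge group joining it to $\pi_1(Y_{(k)})$.
The same holds at the other end of the chain.
So both maps in Claim~\ref{injective} are isomorphisms, and $G \cong \pi_1(S^\circ)$ has rank $\ell + 2$.
This is a contradiction.
\epf{Theorem~\ref{nonaxis}}

\section{Examples}
\label{section:examples}

In this section $K$ is the trefoil and $n = 6$.
The cover $M = \Sigma_6(K)$ fibers over the circle, and this allows a direct counterexample with no cabling or plumbing.

\begin{example}[\textbf{linking number zero}]
\label{trefoil0}
Regard the fiber surface of $K$ as a plumbing of two Hopf bands, and let $A$ be the core of one of them.
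\begin{enumerate}
\item
$A$ is an unknot with $lk(A, K) = 0$, so it is not a braid axis of $K$.
\item
$K \cup A$ is a hyperbolic link.
\item
$p^{-1}(A)$ is a fibered link with six components.
\end{enumerate}
\end{example}

\pf{Example~\ref{trefoil0}}
Assertion $(1)$ is clear.
A push-off of $A$ is isotopic in $S^3 - K$ to a small circle around its Hopf band.
One full twist along this circle turns $K \cup A$ into the Whitehead link, which gives $(2)$.

For $(3)$, write $K = \{ z^3 = w^2 \}$ and
$$M = \{ (z, w, u) \in S^3 \times \C \mid u^6 = z^3 - w^2 \}.$$
The circle acts freely on $M$ by $\lambda \cdot (z, w, u) = (\lambda^2 z, \lambda^3 w, \lambda u)$.
Let $\pi : M \to \Sigma$ be the quotient map.
The knot $p^{-1}(K)$ is one orbit.
Every other orbit meets $\{ u > 0 \}$ exactly once, and $p$ identifies this set with the open fiber surface of $K$.
Hence $\Sigma$ is a torus, and the open fiber surface is $\Sigma$ with one point removed.

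The covering group acts on $\Sigma$, so $\Sigma$ has a flat metric invariant under this group.
Isotope $A$ in the punctured torus to a closed geodesic.
Then the six lifts of $A$ project to closed geodesics of $\Sigma$.
Choose a linear map $\Sigma \to \R/2\pi\Z$ which is non-constant on each of them, and let $g$ be its composition with $\pi$.
Then $g$ has no critical points, and $p^{-1}(A)$ is transverse to its fibers.

Let $f : S^3 \to \C$ have $0$ as a regular value and $f^{-1}(0) = A$.
By transversality there is a vector field $V$ on $M$ with $Vg = 1$ everywhere and $V(f \circ p) = 0$ near $p^{-1}(A)$.
Then $V(\arg f \circ p)$ is bounded.
So for large $N$ the argument of $(f \circ p)\, e^{iNg}$ has no critical points.
\epf{Example~\ref{trefoil0}}

\begin{example}[\textbf{connected lifts}]
\label{trefoil7}
Present $K$ as the closure of the $7$--braid $\sigma_1^3 \sigma_2 \sigma_3 \cdots \sigma_6$.
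Its group is $\langle \mu, \nu \mid \mu\nu\mu = \nu\mu\nu \rangle$, and the seven punctures of $D$ have meridians $\mu, \nu, \dots, \nu$.
Let $\Delta$ be the standard disk containing the first six punctures, so that $c$ represents $\mu\nu^5$.
In $M$ the lifts of $c$ are homotopic to the lifts of $\mu\nu^{-1}$.
These are permuted transitively by the covering group and generate $H_1(M) \cong \Z^2$, so each has infinite order.
Thus $\Delta$ and a suitable $\eta$ form a marking with $b = 7$ and $r = 6$.

For every large $L$ prime to $6$, Theorems~\ref{construction} and \ref{nonaxis} give an unknot $A$ with $lk(A, K) = 7L - 6$
which is not a braid axis, and whose lift is a fibered knot.
Varying $J$, we find that every knot in $S^3$ is the factor knot of a $\Z/6$--invariant fibered knot in this one manifold $M$.
\end{example}

\section{Proofs of Theorems~\ref{answer} and \ref{all links}}
\label{section:proofs}

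\pf{Theorem~\ref{all links}}
Orient $K$ arbitrarily.
By Proposition~\ref{existence} we may assume that $p$ has a marking.
Every oriented link is a closed braid, so $(1)$ follows from Theorem~\ref{construction}.
Assertion $(2)$ follows from Theorem~\ref{nonaxis}.

Suppose that $J$ and $K$ are knots and $p$ is cyclic of degree $n$.
The preimage of a knot $A$ has $\gcd(n, lk(A, K))$ components.
Since $p^{-1}(c)$ has $n$ components, $n$ divides $r$.
Choose $b$ prime to $n$, as Proposition~\ref{existence} allows, and let $L$ be any large integer prime to $n$.
Then $lk(A, K) = Lb - mr$ is prime to $n$ and tends to infinity with $L$.
This proves $(3)$.
\epf{Theorem~\ref{all links}}

\pf{Theorem~\ref{answer}}
By Proposition~\ref{descent}, $(1)$ implies $(3)$.
It also implies $(2)$, because the fibers of an unknot exterior are disks.

Suppose that $(1)$ fails.
Theorem~\ref{all links}, applied to a non-fibered knot $J$, shows that $(3)$ fails.
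Applied to the unknot, it shows that $(2)$ fails.
It also gives counterexamples to $(2)$ with connected lifts and arbitrarily large linking number,
and hence infinitely many isotopy classes of them in $S^3 - K$.
\epf{Theorem~\ref{answer}}

\pf{Corollary~\ref{degrees}}
Suppose that $n$ is a power of a prime $k$.
The minimal polynomial of an $n$--th root of unity other than $1$ takes the value $k$ at $1$,
whereas the Alexander polynomial of a knot takes the value $\pm 1$.
So $\Sigma_n(K)$ is a rational homology sphere for every $K$, by Remark~\ref{conventions}$(2)$.

If instead $n$ is divisible by distinct primes $k$ and $l$,
then the Alexander polynomial of the torus knot $T_{k,l}$ vanishes at $e^{2\pi i/kl}$, and $b_1(\Sigma_n(T_{k,l})) > 0$.
In both cases Theorem~\ref{answer} gives the conclusion.
\epf{Corollary~\ref{degrees}}

\section{Linking numbers and irregular covers -- questions}
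\label{section:questions}

The unknots of Theorem~\ref{nonaxis} have large linking number with $K$, while the one in Example~\ref{trefoil0} has linking number zero.

\begin{question}
Suppose that $b_1(\Sigma_n(K)) > 0$.
Which integers occur as $lk(A, K)$ for unknots $A$ with fibered lift?
Is there always such an $A$, not a braid axis, for which $K \cup A$ is hyperbolic?
\end{question}

Theorem~\ref{all links} applies to irregular coverings, but the proof of Proposition~\ref{descent} needs a group action.

\begin{question}
Let $p : M \to S^3$ be an irregular branched covering with $b_1(M) = 0$.
Which knot types in $S^3$ have a representative with fibered lift?
\end{question}

\end{document}
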